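# Ramanujan congruences for the reciprocal of the Igusa cusp form

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and statement of results

The *Igusa cusp form* is the Siegel cusp form of degree two and weight 10 for $\mathrm{Sp}_4(\mathbb Z)$, normalized by

$$\chi_{10}=(\zeta-2+\zeta^{-1})qs+\cdots .$$

Here $q=e^{2\pi i\tau}$, $\zeta=e^{2\pi iz}$ and $s=e^{2\pi i\sigma}$, where $\left(\begin{smallmatrix}\tau&z\\ z&\sigma\end{smallmatrix}\right)$ lies in the Siegel upper half-space. Let $\Lambda$ be the lattice of all integral binary quadratic forms $T=[n,r,m]=nx^2+rxy+my^2$, definite or not. Put $\operatorname{disc}T=r^2-4nm$ and $X^T=q^n\zeta^rs^m$. The coefficient of $q^ns^m$ in $1/\chi_{10}$ is a rational function of $\zeta$. Expanding it about $\zeta=0$ defines integers $d(T)$ by

$$\frac1{\chi_{10}}=\sum_{T\in\Lambda}d(T)X^T. \tag{1}$$

This series is the genus two counterpart of $1/\Delta$, which counts partitions in 24 colors. Up to sign, the $d(T)$ are the reduced Donaldson–Thomas invariants of $K3\times E$ for classes primitive on the $K3$ surface ([Ob-P], [Ob-S]). They are also the indices of dyonic black holes in $N=4$ string theory ([D-V-V], [D-M-Z]).

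In genus one, Ramanujan's partition congruences modulo 5, 7 and 11 belong to a general theory. Ono [O] showed that, for each prime $\ell\ge5$, the partition function vanishes modulo $\ell$ on infinitely many arithmetic progressions. Ahlgren [A] treated all moduli prime to 6, and Treneer [T] extended the theory to weakly holomorphic modular forms. In the other direction, Radu [R] proved that the common difference of any such progression for the partition function is a multiple of $\ell$.

All of these results concern functions whose poles lie at the cusps. For elliptic modular forms with poles in the upper half-plane, congruences are known in special situations, such as certain CM poles [P-Z] and supersingular poles [B-G-K-M-R]. In degree two, Choi, Choie and Richter [C-C-R] and Dewar and Richter [Dw-R] gave criteria for the coefficients of a *holomorphic* form to vanish modulo $\ell$ when $\operatorname{disc}T$ lies in a given class modulo $\ell$. By the Koecher principle, a meromorphic Siegel modular form that is not holomorphic has poles along a divisor in the interior. To our knowledge, the basic question for the most prominent such form has remained open.

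**QUESTION.** *Given a positive integer $M$, is there a coset $T_0+A\Lambda$, with $A\ge1$, on which $d(T)\equiv0\pmod M$?*

We answer this for every $M$. The answer applies to all forms of even weight with integer coefficients whose poles lie on the divisor of $\chi_{10}$. Up to constant factors, these include Igusa's absolute invariants of curves of genus two.

**THEOREM 1.** *Let $G$ be a Siegel modular form of even weight for $\mathrm{Sp}_4(\mathbb Z)$ with integer coefficients, let $j\ge1$, and expand $G/\chi_{10}^j=\sum a(T)X^T$ as in* (1). *Let $M\ge1$ and put $A=(2j-1)!\,M$. For a set of primes $p$ of positive density we have*

$$a(ApT)\equiv0\pmod M\qquad\text{for all }T\in\Lambda\text{ with }\left(\frac{\operatorname{disc}T}{p}\right)=-1 .$$

**COROLLARY 2.** *For every $M$ there are infinitely many cosets, none contained in another, on which $d(T)\equiv0\pmod M$. Moreover, as $x\to\infty$,*

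$$\#\{[n,r,m]\ :\ |r|\le n\le m\le x,\ \ d([n,r,m])\equiv0\pmod M\}\gg_M x^3 .$$

The expansion (1) is valid in one chamber of the half-space, and the expansions in the other chambers are its translates under $\mathrm{GL}_2(\mathbb Z)$. The condition on $T$ in Theorem 1 is invariant under this group, so the congruences hold in every chamber.

The factor $M$ in $A$ cannot be dropped, as the following analogue of Radu's theorem shows.

**THEOREM 3.** *Let $\ell$ be prime, and suppose that $d(T)\equiv0\pmod\ell$ for all $T\in T_0+A\Lambda$. Then $\ell\mid A$. If $\ell\ge7$, then $-T_0$ represents no nonzero square modulo $\ell$, and in particular $\ell\mid\operatorname{disc}T_0$.*

For small $\ell$ no auxiliary prime is needed, and we obtain congruences as simple as Ramanujan's.

**THEOREM 4.** (i) *If $\ell\in\{2,3,5,7,13,17,19\}$, then for every $T\in\Lambda$ we have*

$$d(\ell T)\equiv0\pmod\ell .$$

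*We also have $d(121\,T)\equiv0\pmod{11}$.*

(ii) *If $5\le\ell\le19$ is prime and $e\ge1$, then there is an integer $a$ such that $d(\ell^aT)\equiv0\pmod{\ell^e}$ for every $T\in\Lambda$.*

We do not know whether the list of primes in (i) is complete. For the next prime we shall find that

$$d\left(2^6\cdot23\cdot[n,r,m]\right)\equiv0\pmod{23}\qquad\text{whenever $n$, $r$ and $m$ are odd.}\tag{2}$$

Hecke operators move the polar divisor of $1/\chi_{10}$, so there is no evident finite-dimensional Hecke module in which to work. However, a form of even weight has no residue along $z=0$. As a result, the pole disappears modulo $\ell^e$ once $T$ is restricted to the multiples of a suitable power of $\ell$. We prove this in Section 2. In Section 3 we deduce that the restricted series is congruent to a *holomorphic* Siegel modular form of level one (Theorem 8), and we prove Theorems 1 and 3. We also bound the weight of this form modulo $\ell$ by means of the Cartier operator. Section 4 treats the primes $\ell\le23$ and contains the proofs of Theorem 4 and of (2).

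## 2. Preliminaries

For a commutative ring $R$ let

$$\mathcal R(R):=R((\zeta))[[q,s]][1/(qs)] .$$

We call an element of $\mathcal R(R)$ *regular* if the coefficient of each $q^ns^m$ is a Laurent polynomial in $\zeta$. The regular elements form a subring, on which the substitution $\zeta=1$ is a homomorphism. For $A\ge1$ put

$$\Big(\sum a(T)X^T\Big)\Big|U(A):=\sum a(AT)X^T,\qquad \Big(\sum a(T)X^T\Big)\Big|V(A):=\sum a(T)X^{AT}.$$

These operators satisfy

$$\big(f\cdot(g|V(A))\big)\,|\,U(A)=(f|U(A))\cdot g. \tag{3}$$

Let $\mathcal M_k$ be the space of holomorphic Siegel modular forms of weight $k$ for $\mathrm{Sp}_4(\mathbb Z)$, and let $\mathcal S_k$ be its cuspidal subspace. We write $\mathcal M_k(R)$ and $\mathcal S_k(R)$ for the forms with coefficients in a subring $R\subset\mathbb Q$. Weights are even unless we say otherwise, so Fourier coefficients depend only on the $\mathrm{GL}_2(\mathbb Z)$-class of $T$.

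If $f=\sum b(T)X^T\in\mathcal M_k$ and $p$ is prime, then the Hecke operator $\mathcal T(p)$ is given by (see [An])

$$f|\mathcal T(p)=\sum_T\Big(b(pT)+p^{k-2}\sum_Lb(p^{-1}T|_L)+p^{2k-3}b(p^{-1}T)\Big)X^T. \tag{4}$$

Here $L$ runs over the sublattices of index $p$ in $\mathbb Z^2$, and $b$ vanishes on forms that are not integral. We need two consequences. First,

$$f|\mathcal T(\ell)\equiv f|U(\ell)\pmod{\ell^{k-2}}\qquad\text{for }f\in\mathcal M_k(\mathbb Z_{(\ell)}). \tag{5}$$

Second, if $T$ has no nontrivial zero modulo $p$, then neither $p^{-1}T$ nor any $p^{-1}T|_L$ is integral. In that case the coefficient of $X^T$ in (4) is $b(pT)$.

Let $\psi_4,\psi_6$ be the Siegel Eisenstein series with constant term 1, and let $\chi_{12}=(\zeta+10+\zeta^{-1})qs+\cdots$ span $\mathcal S_{12}$. Igusa [I2] proved that $\psi_4,\psi_6,\chi_{10},\chi_{12}$ and

$$Y_{12}:=\frac{\psi_4^3-\psi_6^2}{1728}+144\chi_{12},\qquad Y_{16}:=\frac{\psi_4\chi_{12}-\psi_6\chi_{10}}{12}$$

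have integer coefficients, and that

$$\bigoplus_{k\text{ even}}\mathcal M_k(\mathbb Z_{(\ell)})=\mathbb Z_{(\ell)}[\psi_4,\psi_6,\chi_{10},\chi_{12}]\qquad(\ell\ge5). \tag{6}$$

The form $\psi_4$ is the theta series of the lattice $E_8$, on whose nonzero vectors a group of order 6 acts freely. Hence $\psi_4\equiv1\pmod6$.

*Remark.* Let $\ell\ge5$, and suppose that the coefficients of $H\in\mathcal M_k(\mathbb Z_{(\ell)})$ at all $[n,0,0]$ are divisible by $\ell^e$. Then $H$ is congruent modulo $\ell^e$ to an element of $\mathcal S_k(\mathbb Z_{(\ell)})$. Indeed, by (6), $H$ is the sum of a cusp form and a polynomial $P(\psi_4,\psi_6)$. Setting $s=0$ shows that the elliptic modular form $P(E_4,E_6)$ vanishes modulo $\ell^e$, and therefore so does $P$.

Let $W$ denote restriction to $z=0$. It maps $\mathcal M_k$ to the symmetric elements of $M_k(\mathrm{SL}_2(\mathbb Z))^{\otimes2}$, and its kernel is $\chi_{10}\mathcal M_{k-10}$. Furthermore (see [I1], [K]),

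$$\chi_{10}=(2\pi iz)^2\Delta(\tau)\Delta(\sigma)+O(z^4).$$

Put $w=\zeta-2+\zeta^{-1}$. Forms of even weight are invariant under $\zeta\mapsto\zeta^{-1}$, so $\mathcal M_k(\mathbb Z)\subset\mathbb Z[w][[q,s]]$. It follows that

$$\chi_{10}=qsw\,u,\qquad u\in\mathbb Z[w][[q,s]]^\times,\qquad qs\,u|_{w=0}=\Delta(\tau)\Delta(\sigma). \tag{7}$$

In particular $\chi_{10}$ is a unit of $\mathcal R(\mathbb Z)$.

Write $1/\Delta=\sum c(n)q^n$. By (7), the coefficient of $q^ns^m$ in $1/\chi_{10}$ is $c(n)c(m)w^{-1}$ plus a polynomial in $w$. Since $w^{-1}=\sum_{r\ge1}r\zeta^r$, we recover the wall-crossing formula (see [Se], [D-M-Z])

$$d([n,r,m])-d([n,-r,m])=r\,c(n)c(m). \tag{8}$$

For fixed $n$ and $m$, the second term on the left vanishes when $r$ is large.

The coefficient of $s^0$ in $1/\chi_{10}$ is a multiple of $\wp/\Delta$ (see [D-M-Z, §5]), namely

$$\frac{24}{\Delta(\tau)}\Big(\frac1{12}+\frac1w+\sum_{n\ge1}\sum_{h\mid n}h(\zeta^h-2+\zeta^{-h})q^n\Big).$$

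Its constant term in $\zeta$ is $2E_2/\Delta=-2q\frac{d}{dq}(1/\Delta)$. Thus

$$d([n,0,0])=-2n\,c(n). \tag{9}$$

The next lemma removes the pole.

**LEMMA 5.** *Let $F=G/\chi_{10}^j$ be as in Theorem 1. Let $Q$ be a power of a prime $\ell$ with $\operatorname{ord}_\ell Q\ge e+\operatorname{ord}_\ell((2j-1)!)$. Then $F|U(Q)$ is regular modulo $\ell^e$.*

*Proof.* By (7), the coefficient of each $q^ns^m$ in $F$ is a Laurent polynomial in $\zeta$ plus an integral linear combination of $w^{-1},\dots,w^{-j}$. For $1\le i\le j$ we have

$$w^{-i}=\frac{\zeta^i}{(1-\zeta)^{2i}}=\sum_{r\ge0}\frac{r(r^2-1^2)\cdots(r^2-(i-1)^2)}{(2i-1)!}\,\zeta^r .$$

When $Q\mid r$, the coefficient of $\zeta^r$ is divisible by $\ell^e$. $\square$

To pass from regular series to holomorphic forms, we must lift through $W$ without introducing denominators.

**LEMMA 6.** *Let $\ell$ be prime, let $e\ge1$, and let $h\in M_k(\mathrm{SL}_2(\mathbb Z))^{\otimes2}$ be symmetric with coefficients in $\mathbb Z_{(\ell)}$. For some even $\kappa\ge0$ there are forms $\mathcal E\in\mathcal M_\kappa(\mathbb Z)$ and $K\in\mathcal M_{k+\kappa}(\mathbb Z_{(\ell)})$ such that*

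$$\mathcal E\equiv1\pmod{\ell^e}\qquad\text{and}\qquad W(K)=W(\mathcal E)\,h .$$

*If $\ell\ge5$, we may take $\mathcal E=1$.*

*Proof.* Put

$$x_4=E_4\otimes E_4,\quad x_6=E_6\otimes E_6,\quad x_{12}=\Delta\otimes\Delta,\quad y_{12}=E_4^3\otimes\Delta+\Delta\otimes E_4^3 .$$

The images of $\psi_4,\psi_6,\chi_{12},Y_{12},Y_{16}$ under $W$ are $x_4,\ x_6,\ 12x_{12},\ y_{12},\ x_4x_{12}$.

We may assume that $h\neq0$. Write $k=4\alpha+6\beta+12\delta$ with $0\le\alpha\le2$ and $0\le\beta\le1$. The forms $E_4^{\alpha+3i}E_6^\beta\Delta^{\delta-i}=q^{\delta-i}+\cdots$, for $0\le i\le\delta$, are an integral basis in weight $k$. Hence

$$h=x_4^\alpha x_6^\beta x_{12}^\delta\,P\Big(\frac{E_4^3}{\Delta}(\tau),\frac{E_4^3}{\Delta}(\sigma)\Big),$$

where $P$ is a symmetric polynomial over $\mathbb Z_{(\ell)}$ of degree at most $\delta$ in each variable. Such a $P$ is a polynomial of total degree at most $\delta$ in the sum and the product of its variables. Therefore $h\in\mathbb Z_{(\ell)}[x_4,x_6,x_{12},y_{12}]$.

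If $\ell\ge5$, then all four generators lift. If $\ell\le3$, then $x_4^ih$ is a polynomial in $x_4,x_6,y_{12}$ and $x_4x_{12}$ for all large $i$. We take $\mathcal E=\psi_4^i$ with $i$ a large power of $\ell$. $\square$

**PROPOSITION 7.** *Let $H\in\mathcal M_k(\mathbb Z_{(\ell)})$ and $t\ge0$, and suppose that $H/\chi_{10}^t$ is regular modulo $\ell^e$. Then $H/\chi_{10}^t$ is congruent modulo $\ell^e$ to an element of $\mathcal M_{k'}(\mathbb Z_{(\ell)})$ for some even $k'\ge k-10t$. If $\ell\ge5$, we may take $k'=k-10t$.*

*Proof.* We use induction on $t$, the case $t=0$ being trivial. If $t\ge1$, then modulo $\ell^e$ the form $H$ is $\chi_{10}$ times a regular series. Setting $\zeta=1$ gives $W(H)=\ell^eh$, where $h$ has coefficients in $\mathbb Z_{(\ell)}$.

Choose $\mathcal E$ and $K$ as in Lemma 6. Then $\mathcal EH-\ell^eK$ lies in the kernel of $W$, so it equals $\chi_{10}H_1$ for a holomorphic form $H_1$. The coefficients of $H_1$ lie in $\mathbb Z_{(\ell)}$ because $\chi_{10}$ is a unit of $\mathcal R(\mathbb Z)$. Since $H/\chi_{10}^t\equiv H_1/\chi_{10}^{t-1}\pmod{\ell^e}$, the induction hypothesis applies. $\square$

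## 3. Proof of the results

The existence of congruences rests on the following theorem. The first step of its proof is the degree two version of a device that Ono applied to powers of $\Delta$ [O, Theorems 6 and 8].

**THEOREM 8.** *Let $F=G/\chi_{10}^j$ be as in Theorem 1, and let $k$ be the weight of $F$. Let $e\ge1$, and let $Q$ be a power of a prime $\ell$ with $\operatorname{ord}_\ell Q\ge e+\operatorname{ord}_\ell((2j-1)!)$. There are arbitrarily large even $k'$ for which*

$$F|U(Q)\equiv H\pmod{\ell^e}\qquad\text{for some }H\in\mathcal M_{k'}(\mathbb Z_{(\ell)}).$$

*If $\ell\ge5$, we may require that $k'\equiv k\pmod{\ell-1}$.*

*Proof.* Write $Q=\ell^a$. We have $\chi_{10}^Q\equiv\chi_{10}|V(Q)\pmod\ell$. Hence, if $\ell^{e-1}\mid t$, then

$$\chi_{10}^{Qt}\equiv\chi_{10}^t|V(Q)\pmod{\ell^e}.$$

Take such a $t$ so large that $P=G\chi_{10}^{Qt-j}$ is holomorphic of weight at least $e+2$. Then $F\equiv P\cdot(\chi_{10}^{-t}|V(Q))\pmod{\ell^e}$, and (3) and (5) give

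$$F|U(Q)\equiv\frac{P|U(Q)}{\chi_{10}^t}\equiv\frac{P|\mathcal T(\ell)^a}{\chi_{10}^t}\pmod{\ell^e}. \tag{10}$$

The last numerator lies in $\mathcal M_{k+10Qt}(\mathbb Z)$, and the left side is regular modulo $\ell^e$ by Lemma 5. Proposition 7 now provides $H$. Its weight is at least $k+10(Q-1)t$, with equality when $\ell\ge5$. $\square$

Next we need Hecke operators that vanish modulo $\ell^e$. For elliptic modular forms these were found by Serre [S2, 6.4], and Ono [O] used them to produce partition congruences. In degree two the required Galois representations come from [W, Theorem I].

**THEOREM (Weissauer).** *Let $f\in\mathcal S_k$, $k\ge3$, be a Hecke eigenform with $f|\mathcal T(p)=\lambda(p)f$, and fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$. There is a continuous representation $\rho:\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\mathrm{GL}_4(\overline{\mathbb Q}_\ell)$, unramified outside $\ell$, such that for $p\ne\ell$ the eigenvalues of $\rho(\mathrm{Frob}_p)$ are the reciprocal roots of the spinor Euler factor of $f$ at $p$. In particular they have sum $\lambda(p)$, and they form two pairs with product $p^{2k-3}$.*

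**PROPOSITION 9.** *Suppose we are given finitely many pairs $(\ell^e,k)$, with $\ell$ prime and $k\ge4$ even. There is a set of primes $p$ of positive density such that, for each pair, $f|\mathcal T(p)\equiv0\pmod{\ell^e}$ for all $f\in\mathcal M_k(\mathbb Z_{(\ell)})$.*

*Proof.* The space $\mathcal M_k$ has a basis of eigenforms [M]. Suppose that one of them is not cuspidal. Setting $s=0$ in (4) shows that $\lambda(p)=(1+p^{k-2})\lambda_g(p)$ for an elliptic eigenform $g$ of weight $k$. Let $\varepsilon$ be the cyclotomic character and let $\rho_g$ be the representation attached to $g$ (see [De]). Then $\rho=\rho_g\oplus(\rho_g\otimes\varepsilon^{k-2})$ has the two properties in the last sentence of Weissauer's theorem.

Thus every eigenform has a representation $\rho$ with these properties. The pairing of the eigenvalues gives

$$\operatorname{tr}\rho(\gamma)=\varepsilon(\gamma)^{2k-3}\operatorname{tr}\rho(\gamma^{-1})$$

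for Frobenius elements $\gamma$, and hence for all $\gamma$ by continuity. When $\gamma$ is a complex conjugation, this says that $\operatorname{tr}\rho(\gamma)=0$.

Only finitely many representations are involved. So for any $\eta>0$, the Chebotarev density theorem gives a set of primes $p$ of positive density for which $|\lambda(p)|_\ell<\eta$ holds for all the eigenforms and all the pairs at once.

The operators in the $\mathbb Q_\ell$-span of the $\mathcal T(p)$ are simultaneously diagonalizable over $\overline{\mathbb Q}_\ell$. The largest absolute value of an eigenvalue is therefore a norm on this finite-dimensional space. It is equivalent to the operator norm defined by the lattice $\mathcal M_k(\mathbb Z_{(\ell)})$, and so it suffices to take $\eta$ small. $\square$

*Proof of Theorem* 1. For each $\ell^e$ exactly dividing $M$, let $Q_\ell$ be the largest power of $\ell$ dividing $A$. Theorem 8 gives a holomorphic form $H_\ell=\sum b_\ell(T)X^T$ of weight at least 4 such that

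$$a(Q_\ell T)\equiv b_\ell(T)\pmod{\ell^e}\qquad\text{for all }T\in\Lambda .$$

By Proposition 9, there is a set of primes $p\nmid2A$ of positive density such that $H_\ell|\mathcal T(p)\equiv0\pmod{\ell^e}$ for every $\ell\mid M$.

Suppose that $\operatorname{disc}T$ is a nonresidue modulo such a $p$. Then $T'=(A/Q_\ell)T$ has no nontrivial zero modulo $p$. By (4), the coefficient of $X^{T'}$ in $H_\ell|\mathcal T(p)$ is $b_\ell(pT')$. Hence

$$a(ApT)\equiv b_\ell(pT')\equiv0\pmod{\ell^e}$$

for every $\ell\mid M$. $\square$

*Proof of Corollary* 2. Take $G=1$ and $j=1$. For each prime $p$ of Theorem 1, choose $T_p$ whose discriminant is a nonresidue modulo $p$. Then $d$ vanishes modulo $M$ on $MpT_p+Mp^2\Lambda$. None of the numbers $Mp^2$ divides another, so none of these cosets contains another. A single coset gives the lower bound. $\square$

For Theorem 3 we need a nonvanishing statement for $1/\Delta$. We prove it by Radu's method [R], which relies on the following result [De-Ra, VII, Corollaire 3.12].

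**THEOREM (Deligne–Rapoport).** *Let $f$ be a holomorphic modular form on $\Gamma(N)$ with coefficients in $\mathbb Z[e^{2\pi i/N}]$, and let $\mathfrak l$ be a prime of this ring above $\ell$. If $\ell^b$ exactly divides $N$ and $\gamma\in\Gamma_0(\ell^b)$, then the $q$-expansions of $f$ and $f|\gamma$ have the same $\mathfrak l$-adic valuation.*

**LEMMA 10.** *Let $A=\ell^aA'$ with $a\ge0$ and $\ell\nmid A'$. Suppose that $B\equiv-y^2\pmod{\ell^a}$ for some $y$ prime to $\ell$. Then $c(n)\not\equiv0\pmod\ell$ for some $n\equiv B\pmod A$.*

*Proof.* Write $\mathbf e(x)=e^{2\pi ix}$ and $f=1/\Delta$. The function

$$g(\tau)=\sum_{n\equiv B\ (\mathrm{mod}\ A)}c(n)q^n=\frac1A\sum_{h\bmod A}\mathbf e(-hB/A)\,f(\tau+h/A)$$

is weakly holomorphic of weight $-12$ on $\Gamma(A^2)$. Choose $\delta$ prime to $A$ with $A'\delta\equiv y\pmod{\ell^a}$, and choose $\gamma=\left(\begin{smallmatrix}\alpha&\beta\\ \ell^aA&\delta\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$.

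Put $g_h=\gcd(\alpha+h\ell^a,A')$. Computing the greatest common divisor of the first column gives

$$\begin{pmatrix}A&h\\0&A\end{pmatrix}\gamma=\gamma_h\begin{pmatrix}Ag_h&b_h\\0&A/g_h\end{pmatrix}$$

for some $\gamma_h\in\mathrm{SL}_2(\mathbb Z)$ and $b_h\in\mathbb Z$. Therefore

$$f(\tau+h/A)\,|\,\gamma=g_h^{-12}\,\mathbf e(-b_hg_h/A)\,q^{-g_h^2}+\cdots .$$

We have $g_h=A'$ for exactly $\ell^a$ residues $h$ modulo $A$, and these form one class modulo $A'$. For such $h$, comparing upper right entries gives $b_h\equiv hA'\delta^2\pmod{\ell^a}$. The coefficient of $q^{-A'^2}$ in $g|\gamma$ is thus

$$\frac1{AA'^{12}}\sum_{h\,:\,g_h=A'}\mathbf e\Big(-\frac{h(B+A'^2\delta^2)}A\Big).$$

Since $\ell^a$ divides $B+A'^2\delta^2$, all terms of the sum are equal. So the coefficient is $A'^{-13}$ times a root of unity, which is a unit at every prime above $\ell$.

We have $\gamma\in\Gamma_0(\ell^{2a})$. The theorem of Deligne and Rapoport, applied to $g$ times a large power of $\Delta$, now shows that $g\not\equiv0\pmod\ell$. $\square$

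*Proof of Theorem* 3. Fix $A$, and call $T_0$ *null* if $d$ vanishes modulo $\ell$ on $T_0+A\Lambda$. Let $T_0$ be null and let $[n,r,m]\in T_0+A\Lambda$. Adding a large multiple of $A\ell$ to $r$ and using (8), we find that

$$r\,c(n)c(m)\equiv0\pmod\ell\qquad\text{for all }[n,r,m]\in T_0+A\Lambda . \tag{11}$$

By (8) again, the set of null forms is stable under the substitution $(x,y)\mapsto(x,-y)$.

Now put $X_1=\zeta$, $X_2=q/\zeta$ and $X_3=s/\zeta$, so that

$$X^T=X_1^{T(1,1)}X_2^{T(1,0)}X_3^{T(0,1)} .$$

The form $\chi_{10}$ is supported on positive definite $T$, and its coefficient at $[1,-1,1]$ is 1. So it is $X_1X_2X_3$ times a unit of $\mathbb Z[[X_1,X_2,X_3]]$, and (1) may be computed in these variables.

The substitutions $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,x-y)$ permute the $X_i$ and fix $\chi_{10}$. They therefore preserve $d$. Our three substitutions generate $\mathrm{GL}_2(\mathbb Z)$, so every form equivalent to a null form is null.

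If $\ell\nmid A$, then by Lemma 10 we can choose $n$, $r$ and $m$ in their classes modulo $A$ so that $\ell\nmid r\,c(n)c(m)$. This contradicts (11), and so $\ell\mid A$.

Now let $\ell\ge7$, and suppose that $-T_0$ represents a nonzero square modulo $\ell$. This is always the case when $\ell\nmid\operatorname{disc}T_0$. The number of points of $\mathbb P^1(\mathbb F_\ell)$ at which $-T_0$ is a nonzero square is then $(\ell\pm1)/2$ or $\ell$, so it is at least 3. Each of these points is orthogonal to exactly one point of $\mathbb P^1(\mathbb F_\ell)$. Hence two of them are distinct and not orthogonal.

Represent these two points by a basis of determinant 1, and lift it to $\mathrm{SL}_2(\mathbb Z)$. We obtain a null form $[n_0,r_0,m_0]$ such that $\ell\nmid r_0$ and such that $-n_0$ and $-m_0$ are squares of units modulo every power of $\ell$. Lemma 10 again contradicts (11). $\square$

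The weight supplied by Theorem 8 is large, but modulo $\ell$ it can be reduced considerably. We use the classical interpretation of $U(\ell)$ as a Cartier operator.

**PROPOSITION 11.** *Let $\ell\ge5$ be prime and let $f\in\mathcal M_k(\mathbb Z_{(\ell)})$, with $k\ge4$ even. Write $k-3=\ell h+i$ with $0\le i<\ell$. Then $f|U(\ell)$ is congruent modulo $\ell$ to an element of $\mathcal M_{3+h+i}(\mathbb Z_{(\ell)})$.*

*Proof.* By [B-N], there is a form in $\mathcal M_{\ell-1}(\mathbb Z_{(\ell)})$ congruent to 1 modulo $\ell$. Multiplying $f$ by its $i$th power changes the weight to $3+\ell(h+i)$. We may therefore assume that $k=3+\ell h$.

The field $\mathcal K=\mathbb F_\ell((\zeta))((q))((s))(t)$ contains $\mathcal R(\mathbb F_\ell)$ and has $t,q,\zeta,s$ as an $\ell$-basis. Let $C$ be the Cartier operator on $\Omega^4_{\mathcal K}$ (see [G-S, Chapter 9]). It is additive and satisfies $C(g^\ell\omega)=gC(\omega)$. For *any* $\ell$-basis $x_1,\dots,x_4$ and any $\mathbf n\in\mathbb Z^4$, it sends $x^{\mathbf n}\bigwedge dx_i/x_i$ to $x^{\mathbf n/\ell}\bigwedge dx_i/x_i$ if $\ell\mid\mathbf n$, and to 0 otherwise. With $\nu=\frac{dt}t\wedge\frac{dq}q\wedge\frac{d\zeta}\zeta\wedge\frac{ds}s$, this gives

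$$C(g\,t^{\ell b}\nu)=(g|U(\ell))\,t^b\nu\qquad\text{for }g\in\mathcal R(\mathbb F_\ell),\ b\in\mathbb Z. \tag{12}$$

Now take $(x_1,x_2,x_3,x_4)=(\psi_4t^4,\ \psi_6t^6,\ \chi_{10}t^{10},\ \chi_{12}t^{12})$. Then

$$dx:=dx_1\wedge dx_2\wedge dx_3\wedge dx_4=J\,t^{32}\nu ,$$

where $J$ is the determinant with one column $(\kappa g,\ q\partial_qg,\ \zeta\partial_\zeta g,\ s\partial_sg)$ for each generator $g$, and $\kappa$ is the weight of $g$. Aoki and Ibukiyama [Ao-I] showed that $J$ is a modular form of weight 35. It equals $\pm2^93^4\chi_{35}$, where Igusa's form $\chi_{35}$ has coprime integer coefficients. Thus $J\not\equiv0\pmod\ell$, and the $x_i$ form an $\ell$-basis. It follows that $C$ maps $\mathbb F_\ell[x_1,\dots,x_4]\,dx$ into itself.

The form $fJ^{\ell-1}$ has even weight $k+35(\ell-1)$. By (6), there is a polynomial $P$ over $\mathbb F_\ell$ with

$$P(x)\,dx=fJ^\ell\,t^{\ell(h+35)}\nu .$$

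Applying $C$ and using (12), we obtain a polynomial $P'$ with

$$P'(x)\,dx=(f|U(\ell))\,J\,t^{h+35}\nu=(f|U(\ell))\,t^{h+3}\,dx .$$

Comparing coefficients of $t^{h+3}$ expresses $f|U(\ell)$ modulo $\ell$ as a polynomial of weight $h+3$ in the four generators. $\square$

**THEOREM 12.** *If $\ell\ge5$ is prime, then $\sum d(\ell T)X^T$ is congruent modulo $\ell$ to an element of $\mathcal S_{k_\ell}(\mathbb Z_{(\ell)})$, where*

$$k_5=k_7=2,\qquad k_{11}=10,\qquad k_\ell=\ell-11\quad\text{for }\ell\ge13 .$$

*Proof.* As in (10), the series is congruent to $(\chi_{10}^{\ell-1}|U(\ell))/\chi_{10}$. Apply Proposition 11 with $k-3=10\ell-13$. The pair $(h,i)$ is $(7,2)$, $(8,1)$ and $(8,9)$ for $\ell=5$, $7$ and $11$, and it is $(9,\ell-13)$ for $\ell\ge13$. In each case the numerator is congruent to a form of weight $k_\ell+10$.

By Lemma 5 and Proposition 7, the quotient is congruent to a form of weight $k_\ell$. By (9) and the Remark in Section 2, this form may be taken to be cuspidal. $\square$

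## 4. Examples

We now work out the primes $\ell\le23$. Put

$$D_\ell:=\sum_{T\in\Lambda}d(\ell T)X^T .$$

By (6), there are no cusp forms of even weight below 10. For $k=10,12,14$, the space $\mathcal S_k$ is spanned by $\chi_{10}$, $\chi_{12}$ and $\psi_4\chi_{10}$ respectively. These are the Saito–Kurokawa lifts of the normalized elliptic cusp forms $g=\sum a_g(n)q^n$ of weight $2k-2$ (see [E-Z, §6]). Their Hecke eigenvalues are

$$\lambda(p)=a_g(p)+p^{k-1}+p^{k-2}. \tag{13}$$

For elliptic modular forms modulo $\ell$ of weight greater than $\ell+1$, the operator $U(\ell)$ lowers the weight by at least $\ell-1$ [S1, §2]. There are no elliptic cusp forms of weight 8 or 14. Hence $11\mid a_g(11)$ in weight 18, and $13\mid a_g(13)$ in weight 26. By (5) and (13),

$$\chi_{10}|U(11)\equiv0\pmod{11},\qquad(\psi_4\chi_{10})|U(13)\equiv0\pmod{13}. \tag{14}$$

*Case where $\ell=2$.* As in (10), we have $D_2\equiv(\chi_{10}|\mathcal T(2))/\chi_{10}=240\equiv0\pmod2$.

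*Case where $\ell=3$.* Here $D_3\equiv H/\chi_{10}\pmod3$, with $H=\chi_{10}^2|\mathcal T(3)\in\mathcal S_{20}(\mathbb Z)$. The elliptic cusp forms of weight 20 are the multiples of $E_4^2\Delta$, so $W(H)$ is an integer multiple of $x_4^2x_{12}=W(\psi_4Y_{16})$. By Lemma 5, this integer is divisible by 3. Subtracting the corresponding multiple of $\psi_4Y_{16}$ from $H$, we see that $D_3$ is congruent to an element of

$$\mathcal M_{10}(\mathbb Z)=\mathbb Z\psi_4\psi_6+\mathbb Z\chi_{10}.$$

The constant term of $D_3$ is zero by (9). Hence $D_3\equiv\alpha\chi_{10}$ for some integer $\alpha$, that is, $\chi_{10}^2|U(3)\equiv\alpha\chi_{10}^2\pmod3$.

In the variables used to prove Theorem 3, $\alpha$ is congruent to the coefficient of $(X_1X_2X_3)^6$ in $\chi_{10}^2$. Let $b_i$ be the coefficient of $(X_1X_2X_3)^i$ in $\chi_{10}$. Cyclic permutation of the variables groups the contributions to $\alpha$ into orbits of size 3 and fixed terms. Thus

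$$\alpha\equiv2b_1b_5+2b_2b_4+b_3^2\pmod3 .$$

By (4) and (13) we have $b_2=\lambda(2)=240$, $b_5=\lambda(5)=1317900$ and $b_3\equiv\lambda(3)=21960\pmod3$. All three are multiples of 3, so $D_3\equiv0\pmod3$.

*Cases where $\ell=5,7,13,17$ and $19$.* The weights $k_\ell$ in Theorem 12 are $2,2,2,6$ and $8$. These are less than 10, so $D_\ell\equiv0\pmod\ell$.

*Case where $\ell=11$.* By Theorem 12, $D_{11}$ is congruent to a multiple of $\chi_{10}$. We have not determined the multiple, but (14) gives $d(121\,T)\equiv0\pmod{11}$ whatever its value. This completes the proof of Theorem 4 (i).

*Powers of the primes $5\le\ell\le19$.* Let $k\ge4$ satisfy $k\equiv-10\pmod{\ell-1}$. We claim that $U(\ell)$ is nilpotent on $\mathcal S_k(\mathbb Z_{(\ell)})$ modulo $\ell$.

If $k>\ell+2$, then Proposition 11 and the Remark in Section 2 show that $U(\ell)$ maps this space, modulo $\ell$, into cusp forms of smaller weight. The new weight is at least 4 and lies in the same class modulo $\ell-1$. After finitely many steps we reach the weights

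$$6,\ 8,\ 10,\ 14,\ 6,\ 8\qquad\text{for}\qquad\ell=5,\ 7,\ 11,\ 13,\ 17,\ 19 .$$

There are no cusp forms of weight 6 or 8, and (14) covers the other two cases. This proves the claim.

By Theorem 8, (9) and the same Remark, $\sum d(\ell^eT)X^T$ is congruent modulo $\ell^e$ to a cusp form $H$ of such a weight $k\ge e+2$. By the claim and (5), some power of $\mathcal T(\ell)$ maps $\mathcal S_k(\mathbb Z_{(\ell)})$ into $\ell\,\mathcal S_k(\mathbb Z_{(\ell)})$. Some power $\mathcal T(\ell)^b$ therefore annihilates $H$ modulo $\ell^e$. Using (5) once more, we obtain $d(\ell^{e+b}T)\equiv0\pmod{\ell^e}$. This proves Theorem 4 (ii).

*Case where $\ell=23$.* By Theorem 12, $D_{23}$ is congruent to a multiple of $\chi_{12}=\sum b(T)X^T$. Again we have not determined the multiple. To prove (2), it suffices to show that $b(2^6T)\equiv0\pmod{23}$ when $T=[n,r,m]$ is positive definite and $n,r,m$ are odd.

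By [E-Z, §§4–6] we have

$$b(T)=\sum_{h\mid\gcd(n,r,m)}h^{11}\,\beta\big(|\operatorname{disc}T|/h^2\big),$$

where the Jacobi coefficients $\beta(N)$ satisfy, for $N\equiv0,3\pmod4$,

$$\beta(4N)+\Big(\frac{-N}2\Big)2^{10}\beta(N)+2^{21}\beta(N/4)=-288\,\beta(N).$$

If $N\equiv3\pmod8$, it follows that $\beta(4^iN)=v_i\beta(N)$, where

$$v_0=1,\qquad v_1=736,\qquad v_{i+1}=-288v_i-2^{21}v_{i-1}.$$

Modulo 23, the numbers $v_0,\dots,v_6$ are $1,0,11,6,3,7,18$, and $2^{11}\equiv1$. When $n,r,m$ are odd we have $|\operatorname{disc}T|\equiv3\pmod8$, and so

$$b(2^6T)=b(T)\sum_{i=0}^62^{11(6-i)}v_i\equiv46\,b(T)\equiv0\pmod{23}.$$

This proves (2).
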